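\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Optimal embedding of projective metrics]{Optimal bi-Lipschitz embedding of quasiconformal projective metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that every $K$-quasiconformal projective metric on a convex domain in $\R^n$ embeds into $\R^n$ with bi-Lipschitz distortion at most $n^{3/2}K$. This answers a question of Kovalev, and the linear dependence on $K$ is optimal in every dimension.
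\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subseteq\R^n$ be a convex domain, $n\ge2$. We call a continuous metric $d$ on $\Omega$ \emph{projective} if $d(x,z)+d(z,y)=d(x,y)$ whenever $z\in[x,y]$. Thus line segments are geodesics; we do not ask that they be the only ones. Norms and Hilbert geometries are examples, and Hilbert's 4th problem is concerned with finding all others. Busemann~\cite{Bu} obtained a large supply of them from integral geometry. Write $\pi E$ for the set of hyperplanes that meet $E$. Let $\nu$ be a positive measure on hyperplanes such that, for $E\subset\Omega$, the quantity $\nu(\pi E)$ vanishes on points, is positive on segments, and is finite on compact sets. Then
\begin{equation}\label{busemann}
d_\nu(x,y)=\nu(\pi[x,y])
\end{equation}
is a projective metric, said to be of \emph{Busemann type}. In the plane there are no others~\cite{Al,Am,Po}. When $n\ge3$ the class is restrictive: to represent the smooth projective metrics on $\R^n$ one needs signed measures, and for general ones, distributions~\cite{Po,Sz}. An account of these results is given in~\cite{AB}.

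Let $d_e$ be the Euclidean metric. Kovalev~\cite[Theorem 1.2]{Ko} proved that if $d$ is of Busemann type and $\id\colon(\Omega,d)\to(\Omega,d_e)$ is locally $\eta$-quasisymmetric, then $(\Omega,d)$ is bi-Lipschitz equivalent to a domain in $\R^n$. For conformal deformations of $d_e$ this is false, by the examples of Semmes~\cite{Se} and Laakso~\cite{La}. Kovalev's proof depends on the positivity of $\nu$, and he asked whether the theorem holds for signed measures~\cite[Question 5.1]{Ko}. We prove it for all projective metrics, under an infinitesimal hypothesis, and with distortion of optimal order. Here the \emph{distortion} of an embedding is the product of its Lipschitz constant and that of its inverse.

The \emph{linear dilatation} of $d$ is $H_d(x)=\limsup_{r\to0}L(x,r)/l(x,r)$, where
\[
L(x,r)=\max_{\abs{y-x}=r}d(x,y),\qquad l(x,r)=\min_{\abs{y-x}=r}d(x,y).
\]
At almost every $x$ a projective metric has a \emph{tangent seminorm} $F_x$, meaning that $d(x,x+v)=F_x(v)+o(\abs v)$; see Lemma~\ref{tangent}. If also $H_d(x)<\infty$, then $F_x$ is either zero or a norm. For a norm $F$ with closed unit ball $B_F$, let $\widehat B_F$ be the smallest Euclidean ball containing $B_F$. The \emph{inner dilatation} of $F$ is the ratio of volumes
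\[
K(F)=\abs{\widehat B_F}/\abs{B_F},
\]
and we set $K(0)=1$. When $F(v)=\abs{Tv}$, this is the usual inner dilatation of the linear map $T$, as in~\cite{Va}.

\begin{definition}\label{qcdef}
A projective metric $d$ is \emph{$K$-quasiconformal} if $H_d<\infty$ outside of a set of $\sigma$-finite $(n-1)$-dimensional Hausdorff measure, and $K(F_x)\le K$ for almost every $x$.
\end{definition}

\begin{theorem}\label{main}
If $d$ is a $K$-quasiconformal projective metric on a convex domain $\Omega\subseteq\R^n$, then there is a convex function $u\in C^1(\Omega)$ such that
\begin{equation}\label{mainineq}
\frac{d(x,y)}{n^{3/2}K}\le\abs{\nabla u(x)-\nabla u(y)}\le d(x,y),\qquad x,y\in\Omega.
\end{equation}
The image $\nabla u(\Omega)$ is a domain, and it is all of $\R^n$ when $\Omega=\R^n$.
\end{theorem}

\begin{corollary}\label{qscor}
If $d$ is a projective metric with $H_d\le H$ on $\Omega$, then the conclusion of Theorem~\ref{main} holds with $n^2H^{n-1}$ in place of $n^{3/2}K$. This applies, with $H=1/\eta^{-1}(1)$, whenever $\id\colon(\Omega,d)\to(\Omega,d_e)$ is locally $\eta$-quasisymmetric.
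\end{corollary}

In particular, Kovalev's question has an affirmative answer. The proof also shows that for projective metrics, quasiconformality is equivalent to local quasisymmetry with a uniform modulus. The dependence on $K$ in~\eqref{mainineq} cannot be improved by any other choice of embedding.

\begin{theorem}\label{sharp}
For all $n\ge2$ and $K\ge1$ there is a $K$-quasiconformal metric $d$ of Busemann type on $\R^n$, with $H_d\le K$ everywhere, such that every bi-Lipschitz embedding of $(\R^n,d)$ into $\R^n$ has distortion at least $K/9$.
\end{theorem}

Section~\ref{prel} attaches to every projective metric a map $f_d$, which extends the constructions of~\cite{Ko,KMW}. Its derivative is a spherical average of the tangent seminorm, and the convexity of that seminorm takes over the role of the positivity of $\nu$. Theorem~\ref{main} is proved in \S\ref{inner}, in the more precise form of Theorem~\ref{precise}. Signed measures and Theorem~\ref{sharp} are treated in \S\ref{examples}, and \S\ref{remarks} states what remains open.

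\section{Preliminaries}\label{prel}

We write $B(x,r)$ for open Euclidean balls, $S$ for the unit sphere, $\sigma$ for its surface measure, and $\omega_k$ for the volume of the unit ball in $\R^k$. Thus
\begin{equation}\label{sphere}
\sigma(S)=n\omega_n,\qquad 2\omega_{n-1}=\int_S\abs{v_1}\,d\sigma(v)\le\sqrt n\,\omega_n.
\end{equation}
Let $\varphi_\eps\ge0$ be a standard mollifier supported in $B(0,\eps)$, and let $\Omega_\eps$ be the convex set $\{x\colon\overline B(x,\eps)\subset\Omega\}$.

Given a homeomorphism $\eta$ of $[0,\infty)$, a topological embedding $f\colon X\to Y$ is \emph{$\eta$-quasisymmetric} if $d_X(x,a)\le t\,d_X(x,b)$ implies $d_Y(f(x),f(a))\le\eta(t)\,d_Y(f(x),f(b))$. It is \emph{locally} $\eta$-quasisymmetric if this holds in a neighborhood of each point. Inverses and compositions of quasisymmetric maps are quasisymmetric, quantitatively~\cite{He}.

In this section $d$ is an arbitrary projective metric on $\Omega$. It induces the Euclidean topology, since $d(x,y)\ge l(x,r)>0$ when $\abs{x-y}\ge r$ and $r$ is small. For each line $\ell$ there is a nonatomic Radon measure $\lambda_\ell$ on $\ell\cap\Omega$ with $\lambda_\ell([x,y])=d(x,y)$. Define Radon measures on $\Omega$ by $\mu_0=0$ and
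\[
\mu_v=\abs v\int_{v^\perp}\lambda_{z+\R v}\,dz,\qquad v\ne0.
\]

\begin{lemma}\label{measures}
For every $\psi\in C_c(\Omega\cap(\Omega-v))$
\begin{equation}\label{fubini}
\int\psi(p)\,d(p,p+v)\,dp=\int_0^1\!\!\int\psi(q-tv)\,d\mu_v(q)\,dt.
\end{equation}
Furthermore, with $\mu=\mu_{e_1}+\dots+\mu_{e_n}$,
\begin{equation}\label{subadd}
\mu_{tv}=\abs t\mu_v,\qquad \mu_{v+w}\le\mu_v+\mu_w,\qquad \abs{\mu_v-\mu_w}\le\abs{v-w}\,\mu.
\end{equation}
\end{lemma}

\begin{proof}
To obtain~\eqref{fubini}, write $d(p,p+v)=\lambda_\ell([p,p+v])$ and use Fubini's theorem on each line $\ell$ parallel to $v$. The first relation in~\eqref{subadd} is clear. For the second, integrate
\[
d(p,p+sv+sw)\le d(p,p+sv)+d(p+sv,p+sv+sw)
\]
against $\psi\ge0$, apply~\eqref{fubini} to each term, divide by $s$, and let $s\downarrow0$. The third relation follows from the first two.
\end{proof}

The next lemma is an analog of Kirchheim's metric differentiability theorem~\cite{Ki}. It needs no Lipschitz assumption.

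\begin{lemma}\label{tangent}
The tangent seminorm $F_x$ exists for almost every $x$. For each $v$, the function $x\mapsto F_x(v)$ is the density of the absolutely continuous part of $\mu_v$.
\end{lemma}

\begin{proof}
We begin with an observation: if $d(p_i,p_j)\le M$ for $0\le i,j\le k$, then
\begin{equation}\label{hull}
d(p_0,z)\le kM\quad\text{for all }z\in\operatorname{conv}\{p_0,\dots,p_k\}.
\end{equation}
Indeed, $z\in[p_0,z']$ for some $z'\in\operatorname{conv}\{p_1,\dots,p_k\}$. Hence $d(p_0,z)\le d(p_0,z')\le M+d(p_1,z')$, and induction applies.

Let $\mathcal L$ be the Lebesgue measure. For almost every $x$ we have $\mu(B(x,r))=O(r^n)$, and there are numbers $F_x(v)$, $v\in\mathbb Q^n$, such that
\begin{equation}\label{lebesgue}
\abs{\mu_v-F_x(v)\mathcal L}(B(x,r))=o(r^n),\qquad r\to0.
\end{equation}
By~\eqref{subadd}, $F_x$ extends to a seminorm for which~\eqref{lebesgue} holds with all $v\in\R^n$. It remains to show that this seminorm is tangent to $d$.

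Put $d_r(p,q)=r^{-1}d(x+rp,x+rq)$. By~\eqref{fubini} and~\eqref{lebesgue}, for each $v$ the functions $p\mapsto d_r(p,p+v)$ converge to the constant $F_x(v)$ in $L^1_{\mathrm{loc}}(\R^n)$. Fix $0<\delta<n^{-1/2}$ and let $\Gamma=\delta\mathbb Z^n\cap B(0,3)$. Since $\Gamma$ is finite, for every sufficiently small $r$ there is $p\in B(0,1)$ such that
\[
\abs{d_r(p+a,p+b)-F_x(b-a)}<\delta,\qquad a,b\in\Gamma.
\]
Any $z\in\overline B(0,1)$ lies in a cube of edgelength $\delta$ with vertices in $p+\Gamma$, hence in the convex hull of $n+1$ of these vertices. By~\eqref{hull}, it is within $C\delta$ of a point of $p+\Gamma$, both in $d_r$ and in $d_e$. Here $C$ depends only on $n$ and $F_x$. Applying this to $z$ and to $0$, we get $\abs{d_r(0,z)-F_x(z)}\le C'\delta$ on $\overline B(0,1)$, as required.
\end{proof}

For $x,y\in\Omega_\eps$ define
\[
d^\eps(x,y)=\int\varphi_\eps(z)\,d(x-z,y-z)\,dz,\qquad F^\eps(x,v)=(\varphi_\eps*\mu_v)(x).
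\]
The metrics $d^\eps$ are projective and converge to $d$ locally uniformly. By Lemma~\ref{measures}, $F^\eps(x,\cdot)$ is a seminorm, $F^\eps$ and all of its $x$-derivatives are jointly continuous, and
\begin{equation}\label{length}
d^\eps(x,x+v)=\int_0^1F^\eps(x+tv,v)\,dt.
\end{equation}
Call a projective metric \emph{smooth} if it is given by such an integral, where the integrand $F(x,v)$ is a seminorm in $v$ and is $C^\infty$ for $v\ne0$. The following lemma is classical: the approximation goes back to Pogorelov~\cite{Po} and the equations to Hamel~\cite{Ha}.

\begin{lemma}\label{smooth}
On any convex domain $U\Subset\Omega_\eps$, the function $F^\eps$ is a locally uniform limit of integrands of smooth projective metrics. Every such integrand satisfies, for $v\ne0$,
\begin{equation}\label{hamel}
F_{x_iv_j}=F_{x_jv_i},\qquad \sum_kv_kF_{x_kv_iv_j}=0.
\end{equation}
\end{lemma}

\begin{proof}
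Let $dT$ be a Haar measure on $GL(n,\R)$, and let $\chi$ be a smooth probability density supported near the identity. The projective metric $\int d^\eps(Tx,Ty)\chi(T)\,dT$ on $U$ has the integrand
\[
F(x,v)=\int F^\eps(Tx,Tv)\chi(T)\,dT,
\]
which tends to $F^\eps$ as the support of $\chi$ shrinks. Near any nonzero vector we can write $v=M_ve_1$ with $M_v\in GL(n,\R)$ depending smoothly on $v$. Then $F(x,v)=\int F^\eps(TM_v^{-1}x,Te_1)\chi(TM_v^{-1})\,dT$, which is smooth.

By the triangle inequality and polygonal approximation, segments minimize $\int F(\gamma,\gamma')$ among $C^1$ curves with the same endpoints. The Euler--Lagrange equation for $t\mapsto x+tv$ is $\sum_kv_kF_{x_kv_j}=F_{x_j}$. Differentiation in $v_i$ gives
\[
\sum_kv_kF_{x_kv_iv_j}=F_{x_jv_i}-F_{x_iv_j}.
\]
One side is symmetric in $i,j$ and the other is antisymmetric, so both vanish.
\end{proof}

To a seminorm $F$ on $\R^n$ we associate the symmetric matrix
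\begin{equation}\label{defA}
A(F)=\frac1{2\omega_{n-1}}\int_S\bigl((n+1)\,v\otimes v-I\bigr)F(v)\,d\sigma(v).
\end{equation}
It depends linearly and continuously on $F$. The kernel in~\eqref{defA} is indefinite, but the convexity of $F$ makes up for this.

\begin{lemma}\label{matrix}
The matrix $A(F)$ is positive semidefinite, and for all $\xi\in\R^n$
\begin{equation}\label{Agrad}
A(F)\xi=\frac1{2\omega_{n-1}}\int_S\partial_\xi F(v)\,v\,d\sigma(v),\qquad \abs{A(F)\xi}\le F(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem for the Lipschitz field $F(v)v_i\,\xi$, together with homogeneity, gives
\[
\int_SF\,v_i\inn{v,\xi}\,d\sigma=\int_{B(0,1)}(v_i\,\partial_\xi F+\xi_iF)\,dv=\frac1{n+1}\int_S(v_i\,\partial_\xi F+\xi_iF)\,d\sigma.
\]
This is the identity in~\eqref{Agrad}. The inequality follows from it by pairing with a unit vector and using $\abs{\partial_\xi F}\le F(\xi)$ and~\eqref{sphere}. Now let $\abs\xi=1$. Projecting the two hemispheres onto $\xi^\perp$ and writing $t=\sqrt{1-\abs y^2}$, we find
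\begin{equation}\label{slopes}
2\omega_{n-1}\inn{A(F)\xi,\xi}=\int_{\xi^\perp\cap B(0,1)}\bigl(\partial_\xi F(y+t\xi)-\partial_\xi F(y-t\xi)\bigr)\,dy.
\end{equation}
The integrand is nonnegative because $F$ is convex.
\end{proof}

We can now define the embedding. Fix a basepoint $o\in\Omega$.

\begin{proposition}\label{map}
There is a unique continuous map $f_d\colon\Omega\to\R^n$ such that $f_d(o)=0$ and, in the sense of distributions,
\begin{equation}\label{Df}
Df_d=\frac1{2\omega_{n-1}}\int_S\bigl((n+1)\,v\otimes v-I\bigr)\mu_v\,d\sigma(v).
\end{equation}
It is the gradient of a $C^1$ convex function, and $\abs{f_d(x)-f_d(y)}\le d(x,y)$. Moreover, $f_d$ is the locally uniform limit of smooth maps $f^\eps\colon\Omega_\eps\to\R^n$ with $Df^\eps(x)=A(F^\eps(x,\cdot))$.
\end{proposition}

\begin{proof}
Let $F$ be the integrand of a smooth projective metric. By~\eqref{Agrad}, the $(k,j)$ entry of $A(F(x,\cdot))$ is $(2\omega_{n-1})^{-1}\int_Sv_kF_{v_j}(x,v)\,d\sigma$. By~\eqref{hamel}, each row of this matrix field is curl-free. Lemma~\ref{smooth} and the continuity of $A$ transfer this property to the smooth field $A(F^\eps(x,\cdot))$. Since $\Omega_\eps$ is convex, for small $\eps$ there is a map $f^\eps$ with this derivative and with $f^\eps(o)=0$. By Lemma~\ref{matrix} and~\eqref{length}, $f^\eps=\nabla u^\eps$ for a convex function $u^\eps$ vanishing at $o$, and
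\[
\abs{f^\eps(x)-f^\eps(y)}\le d^\eps(x,y).
\]
Hence the maps $f^\eps$ are equicontinuous on compact sets. Every subsequential limit satisfies~\eqref{Df}, because $Df^\eps$ is the convolution of $\varphi_\eps$ with the right side of~\eqref{Df}. This equation and the value at $o$ determine the limit. Thus $f^\eps\to f_d$, the functions $u^\eps$ converge in $C^1_{\mathrm{loc}}$, and the assertions follow.
\end{proof}

When $d$ is smooth, \eqref{hamel} says that $\nabla_vF(\cdot,v)$ is the gradient of a function $b_v$, the Busemann function of the lines with direction $v$. Up to an additive constant, $f_d$ is then $(2\omega_{n-1})^{-1}\int_Sb_v\,v\,d\sigma(v)$. Averages of this kind also serve as coordinates in Riemannian geometry; see~\cite{BI,Hu}.

\section{Inner dilatation}\label{inner}

The lower bound for $f_d$ rests on the following inequality for a single norm. Let
\[
\kappa_n=\frac{\omega_n}{2n\,\omega_{n-1}},
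\]
so that $\kappa_n\ge n^{-3/2}$ by~\eqref{sphere}.

\begin{lemma}\label{key}
For every norm $F$ and every $\xi\in\R^n$
\[
\inn{A(F)\xi,\xi}\ge\frac{\kappa_n}{K(F)}\,F(\xi)\,\abs\xi.
\]
\end{lemma}

\begin{proof}
Normalize so that $\abs\xi=1$ and $\min_SF=1$. Then $F(v)\ge\abs v$ and $K(F)=\omega_n/\abs{B_F}$. The function $q(y)=\min_sF(y+s\xi)$ is a norm on $\xi^\perp$, whose unit ball $W$ is the orthogonal projection of $B_F$.

Suppose $q(y)<1$, and let the minimum be attained at $s$. Then $\abs{y+s\xi}<1$, so $\abs s<t=\sqrt{1-\abs y^2}$. Since $F(y\pm t\xi)\ge1$, convexity shows that the integrand in~\eqref{slopes} is at least
\[
\frac{1-q(y)}{t-s}+\frac{1-q(y)}{t+s}\ge2(1-q(y)).
\]
For other $y$ it is nonnegative. As $W$ is $(n-1)$-dimensional, we obtain
\[
2\omega_{n-1}\inn{A(F)\xi,\xi}\ge2\int_W(1-q)\,dy=\frac2n\abs W.
\]
Every chord of $B_F$ parallel to $\xi$ has length at most $2/F(\xi)$. Therefore $2\abs W\ge\abs{B_F}F(\xi)$, and the lemma follows.
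\end{proof}

To integrate this inequality we must exclude singular parts of the measures $\mu_v$. We adapt Gehring's proof of absolute continuity on lines~\cite{Ge}, \cite[\S31]{Va}. That proof needs a notion of area in the target. In a plane, one is obtained by counting pairs of intersecting lines.

\begin{lemma}\label{area}
Let $d$ be a projective metric on $\Omega\subseteq\R^2$ and let $Q\subset\Omega$ be a closed rectangle. There is a finite Borel measure $V$ on $Q$ such that
\begin{equation}\label{areabound}
V(\overline B(x,r))\ge\tfrac14\,l(x,r)^2\quad\text{whenever }\overline B(x,r)\subset Q.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $d$ is smooth on a convex neighborhood of $Q$, with integrand $F$. We recall the construction of its measure $\nu$. Put $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=(-\sin\theta,\cos\theta)$, and
\[
G(x,\theta)=(\partial_\theta^2+1)F(x,e_\theta)=\inn{D_v^2F(x,e_\theta)e_\theta^\perp,e_\theta^\perp}\ge0.
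\]
By~\eqref{hamel}, $G(\cdot,\theta)$ is constant in the direction $e_\theta$, so $G(x,\theta)=g(\inn{x,e_\theta^\perp},\theta)$ for some $g$. Two integrations by parts give
\[
F(x,e_\alpha)=\frac12\int_\alpha^{\alpha+\pi}\sin(\theta-\alpha)G(x,\theta)\,d\theta=\frac12\int_0^\pi\abs{\inn{e_\alpha,e_\theta^\perp}}\,G(x,\theta)\,d\theta.
\]
Integrating along segments, we get $d=d_\nu$, where $\nu$ is the absolutely continuous measure $\frac12g(p,\theta)\,dp\,d\theta$ on the lines $\{z\colon\inn{z,e_\theta^\perp}=p\}$, $0\le\theta<\pi$. For $E\subseteq Q$, let $V(E)$ be the $(\nu\times\nu)$-measure of the set of pairs of lines that cross at a point of $E$. A line meeting $Q$ meets one of its sides, so $V(Q)\le(4\diam_dQ)^2$.

Fix $\overline B(x,r)\subset Q$ and write $l=l(x,r)$. By continuity there is $\rho\in(0,r)$ with $\nu(\pi\overline B(x,\rho))=l/2$. Let $\ell$ be a line that meets $\overline B(x,\rho)$, and let $y,y'$ be its points on the circle $\partial B(x,r)$. Since $d(x,y)\ge l$, the lines $\ell'$ that separate $y$ from $x$ and miss $\overline B(x,\rho)$ have measure at least $l/2$. Such a line is farther from $x$ than $\ell$ is. Thus the arc that it cuts off from the circle, which contains $y$, is too short to contain $y'$. Hence $\ell'$ crosses the chord $[y,y']$. This proves~\eqref{areabound}.

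In general, Lemma~\ref{smooth} provides smooth metrics that converge to $d$ uniformly on $Q\times Q$. Their measures have bounded mass. Any weak limit of these measures satisfies~\eqref{areabound}, because the disks are closed.
\end{proof}

\begin{proposition}\label{acl}
Let $d$ be a projective metric on $\Omega\subseteq\R^n$ such that $H_d<\infty$ outside of a set of $\sigma$-finite $(n-1)$-dimensional measure. Then $d\mu_v=F_x(v)\,dx$ for every $v$.
\end{proposition}

\begin{proof}
Fix $v\ne0$. By Lemma~\ref{tangent} it suffices to show that $\mu_v$ is absolutely continuous. The set $E=\{H_d<\infty\}$ is the union of the relatively closed subsets
\[
E_k=\{x\in\Omega_{1/k}\colon L(x,r)\le k\,l(x,r)\text{ for }0<r\le1/k\}
\]
of $\Omega_{1/k}$. A set of $\sigma$-finite $(n-1)$-dimensional measure meets almost every line parallel to $v$ in a countable set~\cite[\S30]{Va}. The measures $\lambda_\ell$ have no atoms, so $\mu_v(\Omega\setminus E)=0$.

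Let $\Pi$ be a two-dimensional plane parallel to $v$, and let $Q\subset\Pi\cap\Omega$ be a closed rectangle. Apply Lemma~\ref{area} to the restriction of $d$ to $\Pi\cap\Omega$. Restriction can only increase $l(x,r)$, so~\eqref{areabound} holds for disks in $Q$ with the original $l$. Differentiating the projection of $V$ along $v$, we see that for almost every line $\ell\subset\Pi$ parallel to $v$,
\[
V(\{z\in Q\colon\dist(z,\ell)\le r\})=O(r),\qquad r\to0.
\]
Fix such a line and a compact set $N\subset\ell\cap E_k$ of zero length that lies in the interior of $Q$. For small $r$, let $x_1,\dots,x_m$ be a maximal $r$-separated subset of $N$. The length of the $r$-neighborhood of $N$ in $\ell$ is at least $mr$, so $mr\to0$ as $r\to0$. The disks $\Pi\cap\overline B(x_i,r)$ cover $N$, and no point belongs to more than three of them. Hence $\sum_il(x_i,r)^2=O(r)$ and
\[
\lambda_\ell(N)\le2\sum_iL(x_i,r)\le2k\Bigl(m\sum_il(x_i,r)^2\Bigr)^{1/2}=O(\sqrt{mr})\to0.
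\]
Countably many rectangles suffice to cover $\Pi\cap\Omega$ by their interiors. By inner regularity, the restriction of $\lambda_\ell$ to $E$ is therefore absolutely continuous for almost every $\ell\subset\Pi$ parallel to $v$. Fubini's theorem over the translates of $\Pi$ now gives $\mu_v(Z\cap E)=0$ for every Borel set $Z$ of zero volume.
\end{proof}

\begin{theorem}\label{precise}
If $d$ is a $K$-quasiconformal projective metric on $\Omega$, then
\begin{equation}\label{lower}
\inn{f_d(y)-f_d(x),y-x}\ge\frac{\kappa_n}K\,d(x,y)\,\abs{y-x},\qquad x,y\in\Omega.
\end{equation}
Furthermore, both $f_d\colon(\Omega,d_e)\to\R^n$ and $\id\colon(\Omega,d)\to(\Omega,d_e)$ are locally $\eta$-quasisymmetric, with $\eta$ depending only on $n$ and $K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{acl}, $F^\eps(z,\cdot)=\int\varphi_\eps(z-p)F_p\,dp$. Since $A$ is linear, Lemma~\ref{key} yields
\begin{equation}\label{infinitesimal}
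\inn{Df^\eps(z)\xi,\xi}=\int\varphi_\eps(z-p)\inn{A(F_p)\xi,\xi}\,dp\ge\frac{\kappa_n}K\,F^\eps(z,\xi)\,\abs\xi.
\end{equation}
Take $\xi=y-x$, integrate along $[x,y]$ using~\eqref{length}, and let $\eps\to0$. This gives~\eqref{lower}.

As $f_d$ is $1$-Lipschitz with respect to $d$, it follows that $f_d$ is a bi-Lipschitz embedding of $(\Omega,d)$ and that
\[
\inn{f_d(y)-f_d(x),y-x}\ge\delta\,\abs{f_d(y)-f_d(x)}\,\abs{y-x},\qquad\delta=\kappa_n/K.
\]
A nonconstant map with this property, called \emph{$\delta$-monotone}, is quasisymmetric on each ball $B(x,r)$ with $B(x,2r)\subset\Omega$, with a modulus that depends only on $\delta$; see~\cite[Theorem 6]{Ko07}. Finally, the identity map is the composition of the bi-Lipschitz map $f_d\colon(\Omega,d)\to\R^n$ with the inverse of $f_d\colon(\Omega,d_e)\to\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{map} and~\eqref{lower} give~\eqref{mainineq}, with $\nabla u=f_d$. The image is open by invariance of domain. For the last assertion we argue as in~\cite{Ko}. By Theorem~\ref{precise} the map $f_d$ is quasiconformal, and a quasiconformal embedding of $\R^n$ into $\R^n$ is surjective~\cite[Theorem 17.4]{Va}.
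\end{proof}

\begin{proof}[Proof of Corollary~\ref{qscor}]
Let $F$ be a nonzero tangent seminorm. Then $\max_SF\le H\min_SF$. Rescale $F$ so that $\min_SF=F(e)=1$ for some $e\in S$. The body $B_F$ contains the double cone with vertices $\pm e$ over $e^\perp\cap B(0,1/H)$, whose volume is $2\omega_{n-1}H^{1-n}/n$. Hence $K(F)\le n^2\kappa_nH^{n-1}$, and~\eqref{lower} gives the stated constant.

If the identity is $\eta$-quasisymmetric near $x$, and $\abs{y-x}=\abs{z-x}>0$ is small, then $1\le\eta(d(x,y)/d(x,z))$. Thus $H_d(x)\le1/\eta^{-1}(1)$.
\end{proof}

\section{Examples}\label{examples}

We first return to the setting of Kovalev's question, where his original formula turns out to give the embedding. For a hyperplane $P\not\ni o$, let $\theta(P)$ be its unit normal pointing away from $o$.

\begin{example}\label{signed}
Let $\nu$ be a signed measure on hyperplanes such that $\abs\nu(\pi E)$ vanishes for points and is finite for compact sets $E\subset\Omega$. Suppose that~\eqref{busemann} defines a metric $d$. Then $d$ is projective and
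\begin{equation}\label{kovalev}
f_d(x)=\int_{\pi[o,x]}\theta(P)\,d\nu(P).
\end{equation}
If $H_d\le H$, this map has distortion at most $n^2H^{n-1}$. If in addition $\nu\ge0$, its distortion is at most $\sqrt{\pi n/2}\,H$.
\end{example}

\begin{proof}
Additivity on segments is clear. Both $d$ and the right side of~\eqref{kovalev} are continuous by dominated convergence. Let $\sigma_P$ be the surface measure on $P\cap\Omega$. The measure $\lambda_\ell$ is the image of $\nu$ under $P\mapsto P\cap\ell$, so
\begin{equation}\label{munu}
\mu_v=\int\abs{\inn{\theta(P),v}}\,\sigma_P\,d\nu(P).
\end{equation}
By~\eqref{Agrad}, $A(\abs{\inn{\theta,\cdot}})=\theta\otimes\theta$ for $\theta\in S$. Thus~\eqref{Df} becomes $Df_d=\int\theta(P)\otimes\theta(P)\,\sigma_P\,d\nu(P)$. This is also the derivative of the right side of~\eqref{kovalev}, because $\theta(P)\sigma_P$ is the gradient of the indicator of the halfspace beyond $P$. This proves~\eqref{kovalev}, and the first distortion bound is that of Corollary~\ref{qscor}.

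Now let $\nu\ge0$ and $H_d\le H$, and put $F=F^\eps(z,\cdot)$. By~\eqref{munu}, $F(v)=\int_S\abs{\inn{\theta,v}}\,d\tau(\theta)$ for a finite positive measure $\tau$. By Proposition~\ref{acl}, $F$ is an average of tangent seminorms, so $F(v)\le HF(\xi)$ for all $v,\xi\in S$. The mean of $\abs{v_1}$ over $S$ is at least $c=\sqrt{2/(\pi n)}$, and averaging in $v$ gives $c\,\tau(S)\le HF(\xi)$. If $\tau\ne0$, the Cauchy--Schwarz inequality yields
\[
\inn{A(F)\xi,\xi}=\int_S\inn{\theta,\xi}^2\,d\tau\ge\frac{F(\xi)^2}{\tau(S)}\ge\frac cH\,F(\xi).
\]
Use this in place of~\eqref{infinitesimal}.
\end{proof}

The next example proves Theorem~\ref{sharp}: take $s=K^2/2$ when $K\ge\sqrt2$, and the Euclidean metric otherwise. It is a cone with too many well-separated rays to fit into $\R^n$ with small distortion.

\begin{example}\label{cone}
Let $s\ge1$ and $\phi(t)=\abs t^{s-1}t$. Let $g$ be a standard Gaussian vector in $\R^n$, and define
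\[
d(x,y)=\frac{\E\abs{\phi(\inn{g,x})-\phi(\inn{g,y})}}{\E\abs{g_1}^s}.
\]
Then $d$ is a $\sqrt{2s}$-quasiconformal metric of Busemann type, and $H_d\le\sqrt{2s}$. Every embedding of $(\R^n,d)$ into $\R^n$ has distortion at least $\sqrt s/6$.
\end{example}

\begin{proof}
Up to a constant factor, $d=d_\nu$ where $\nu$ is the image of the product of $\phi'(t)\,dt$ and the Gaussian measure under $(t,g)\mapsto\{z\colon\inn{g,z}=t\}$. The metric is rotation invariant and homogeneous of degree $s$, and $d(0,x)=\abs x^s$. So $H_d(0)=1$, and it suffices to estimate the dilatations at $e_1$.

Write $v=(v_1,v')$ and $b=\abs{v'}$. By dominated convergence, the tangent seminorm at $e_1$ exists and is a multiple of $\E(\abs{g_1}^{s-1}\abs{\inn{g,v}})$. It is therefore a multiple of
\[
F(v)=\E\,\psi(Xv_1),\qquad\psi(t)=\sqrt{\pi/2}\;\E\abs{t+b\,g_2},
\]
where $X$ has density proportional to $\abs t^{s-1}e^{-t^2/2}$. Note that $\E X^2=s$. We claim that
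\begin{equation}\label{ellipsoid}
\abs v^2\le F(v)^2\le2s\,v_1^2+\abs{v'}^2.
\end{equation}
The function $\psi$ is even and convex, and $\abs X$ stochastically dominates $\abs{g_1}$. Hence $F(v)\ge\E\,\psi(g_1v_1)=\abs v$. For the upper bound let $a=\sqrt s\,\abs{v_1}$. If $a\ge2b$, the Cauchy--Schwarz inequality gives $F(v)^2\le\frac\pi2(a^2+b^2)\le2a^2+b^2$. If $a<2b$, we use $\psi(0)=b$, $\psi'(0)=0$ and $\psi''(t)=b^{-1}e^{-t^2/(2b^2)}\le b^{-1}$ to get
\[
F(v)^2\le\Bigl(b+\frac{a^2}{2b}\Bigr)^2\le2a^2+b^2.
\]
This proves~\eqref{ellipsoid}. Consequently $H_d(e_1)\le\sqrt{2s}$. Also, $B_F$ lies in the closed unit ball and contains an ellipsoid of volume $\omega_n/\sqrt{2s}$, so $K(F)\le\sqrt{2s}$.

Next, let $w,w'\in S$ make an angle $\beta\ge\alpha:=s^{-1/2}$. Polar coordinates in a plane containing them give
\[
d(w,w')=\frac{\int_0^\pi\bigl(\phi(\cos(\theta-\frac\beta2))-\phi(\cos(\theta+\frac\beta2))\bigr)\,d\theta}{\int_0^\pi\abs{\cos\theta}^s\,d\theta}=\frac{2\int_0^{\beta/2}\cos^s\theta\,d\theta}{\int_0^{\pi/2}\cos^s\theta\,d\theta}.
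\]
On $[0,\alpha/2]$ we have $\cos^s\theta\ge1-s\theta^2/2\ge7/8$. The last denominator is at most $\int_0^\infty e^{-s\theta^2/2}\,d\theta=\alpha\sqrt{\pi/2}$. Thus $d(w,w')\ge\frac78\sqrt{2/\pi}>\frac23$. For $t\ge r\ge0$, the triangle inequality shows that $d(tw,rw')$ is at least $t^s-r^s$, and also at least $\frac23t^s-(t^s-r^s)$. Averaging these bounds,
\begin{equation}\label{rays}
d(tw,rw')\ge t^s/3.
\end{equation}

Let $h$ be an embedding of distortion $D$, normalized so that $h(0)=0$ and $d(x,y)\le\abs{h(x)-h(y)}\le D\,d(x,y)$. Choose a maximal set $w_1,\dots,w_m\in S$ with pairwise angles at least $\alpha$. The caps of angular radius $\alpha$ about these points cover $S$. Since $\abs{h(tw_i)}\ge t^s$, there is $t_i>0$ with $h(t_iw_i)\in S$, and necessarily $t_i^s\ge1/D$. By~\eqref{rays}, the points $h(t_iw_i)$ are at least $1/(3D)$ apart. So $S$ contains $m$ disjoint open caps of angular radius $1/(6D)$. Comparing areas, we conclude that $1/(6D)\le\alpha$.
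\end{proof}

The factor depending on $n$ cannot be removed from Theorem~\ref{main}.

\begin{example}\label{dimension}
Suppose $m=\lfloor n/(2\log 4n)\rfloor\ge1$. The metric given by the norm $F(v)=\max(\abs v,\sqrt m\,\|v\|_\infty)$ is $2$-quasiconformal, and every embedding of it into $\R^n$ has distortion at least $\sqrt m$.
\end{example}

\begin{proof}
The set $\{\abs{v_i}>t\}$ occupies a fraction at most $2e^{-nt^2/2}$ of the unit sphere~\cite[Lemma 2.2]{Ba}, and hence of the unit ball. So $B_F$ omits a fraction at most $2ne^{-n/(2m)}\le1/2$ of that ball. On the first $m$ coordinates, $F$ is a multiple of the $\ell_\infty^m$ norm. Differentiating an embedding of this subspace, we obtain a linear embedding with no larger distortion. Its distortion is at least $\sqrt m$, the Banach--Mazur distance from $\ell_\infty^m$ to $\ell_2^m$.
\end{proof}

\section{Concluding remarks}\label{remarks}

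By Theorems~\ref{main} and~\ref{sharp}, the least distortion that suffices for all $K$-quasiconformal projective metrics in dimension $n$ lies between $K/9$ and $n^{3/2}K$. One can also measure the distortion against the linear dilatation $H$. For metrics of Busemann type the optimal order is then $H$, by Examples~\ref{signed} and~\ref{cone}. The same holds for all projective metrics in the plane. For general projective metrics with $n\ge3$ we know only that the optimal exponent of $H$ lies between $1$ and $n-1$.

\begin{question}
Let $n\ge3$. Does every projective metric on a convex domain in $\R^n$ with $H_d\le H$ embed into $\R^n$ with distortion at most $C(n)H$?
\end{question}

The norms in Example~\ref{dimension} have large linear dilatation, so they leave room for a dimension-free statement.

\begin{question}
Does every projective metric with $H_d\le H$ admit an embedding into $\R^n$ whose distortion is bounded in terms of $H$ alone?
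\end{question}

\end{document}
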